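# Power laws and transition to turbulence for stochastic CGL equations without linear dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary solutions of
$$\dot u-\nu\Delta u+(i+a)|u|^2u=\dot\zeta(t,x),\qquad a>0,\quad \dim x=n,$$
as $\nu\to0$. The dimension is arbitrary. The force is white in time, smooth in $x$ and independent of $\nu$. We show that the scaling exponents are determined by one number $\vartheta(a)\in[0,\infty]$, which depends neither on $n$ nor on the force, and which takes every value. If $\vartheta>0$, the structure function of order $p\ne\vartheta$ is comparable to $\ell^{\min(p,\vartheta)}$ down to the scale $\sqrt\nu$, and the inviscid limit exists. If $0<\vartheta<2$, the energy spectrum is comparable to $k^{-1-\vartheta}$ and $\mathbb E\|u\|_m^2$ is comparable to $\nu^{-m+\vartheta/2}$. For small $a$ we have $\vartheta=0$, the viscous dissipation is bounded below by a negative power of $\log(1/\nu)$, and the stationary measures have no limit points in $L^2$.

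## 1 Introduction

The subject of this paper is the small-viscosity limit for the equation
$$\dot u-\nu\Delta u=f(u)+\dot\zeta,\qquad f(u)=-(i+a)|u|^2u,\quad a>0,\tag{1.1}$$
in the cube $K=[0,\pi]^n$ with Dirichlet boundary conditions. Functions on $K$ are extended to odd periodic functions on $\mathbb R^n$. The force is
$$\zeta(t,x)=\sum_{s\in\mathbb N^n}b_s\beta_s(t)\varphi_s(x).$$
Here $\{\varphi_s\}$ is the orthonormal sine basis, and the $\beta_s$ are independent complex Brownian motions with independent standard real and imaginary parts. We assume that the real numbers $b_s$ decay faster than any power of $|s|$, that $b_{\mathbf 1}\neq0$ for $\mathbf 1=(1,\dots,1)$, and that at least one other $b_s$ is non-zero. In particular, two forced modes are enough.

Equation (1.1) is a model for the randomly forced Navier–Stokes system [K97, K99]. Kuksin and Nersesyan [KN] proved that for each $\nu>0$ it defines a Markov process in the space of continuous functions. This process has a stationary measure, which is unique and mixing if sufficiently many modes are forced. They left aside the turbulence limit $\nu\to0$.

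Below, $\mu_\nu$ is any stationary measure and $u=\sum u_s\varphi_s$ is the corresponding stationary solution, defined for all $t\in\mathbb R$. Fix a closed ball $D$ in the interior of $K$. The *structure functions* and the *energy spectrum* are
$$S_p(\ell)=\mathbb E\int_D\frac1{|B_\ell|}\int_{B_\ell}|u(x+y)-u(x)|^p\,dy\,dx,\qquad 
E(k)=\frac1k\sum_{k/M\le|s|\le Mk}\mathbb E|u_s|^2 .$$

Their behaviour is governed by the random oscillator
$$dz=f(z)\,dt+d\beta,\qquad z\in\mathbb C.\tag{1.2}$$
Let $J(t,s)$ be the propagator of the real-linear equation $\dot w=Df(z(t))w$, and let $J(t)=J(t,0)$. Denote by $\lambda=\lambda(a)$ the top Lyapunov exponent and set
$$\Lambda(p)=\lim_{t\to\infty}\frac1t\log\sup_z\mathbb E_z\|J(t)\|^p,\qquad \vartheta(a)=\sup\{p\ge0:\Lambda(p)\le0\}.$$
We show in Proposition 3.5 that $\vartheta$ is a continuous map of $(0,\infty)$ onto $[0,\infty]$. It is infinite exactly when $a\ge1/\sqrt3$, and it vanishes exactly when $\lambda\ge0$. For small $a$ one has $\lambda>0$.

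All statements below refer to sufficiently small $\nu$, and $m\ge1$ is an integer.

**Theorem A.** *Let $0<\vartheta<2$. Then*
$$\mathbb E\|u\|_m^2\asymp\nu^{-m+\vartheta/2}\quad\text{for every }m,$$
*and there are $M$ and $k_0$, independent of $\nu$, such that*
$$E(k)\asymp k^{-1-\vartheta}\qquad\text{for }k_0\le k\le\nu^{-1/2}.$$

**Theorem B.** *Let $0<\vartheta\le\infty$ and $p>0$.*

1. *For $\sqrt\nu\le\ell\le\ell_0$ we have $S_p(\ell)\asymp\ell^{\min(p,\vartheta)}$ if $p\ne\vartheta$, and $S_p(\ell)\asymp\ell^{\vartheta}\log(1/\ell)$ if $p=\vartheta$.*
2. *The quantity $\mathbb E\int_D|\nabla^mu|^p\,dx$ is bounded uniformly in $\nu$ if $mp<\vartheta$, and is $\asymp\nu^{-(mp-\vartheta)/2}$ if $mp>\vartheta$.*
3. *As $\nu\to0$, the measures $\mu_\nu$ converge weakly on $L^2(K)$ to a limit which does not depend on their choice.*

**Theorem C.** *Let $\vartheta=0$ and $p>0$. Then, for $\sqrt\nu\le\ell\le\ell_0$, both*
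$$S_p(\ell)\qquad\text{and}\qquad\nu^{mp/2}\,\mathbb E\int_D|\nabla^mu|^p\,dx$$
*lie between $(\log\nu^{-1})^{-C}$ and $C$. If $\lambda>0$, then no sequence $\mu_{\nu_j}$ with $\nu_j\to0$ converges weakly on $L^2(K)$.*

The three theorems cover all $a>0$. For $a\ge1/\sqrt3$ the solutions are smooth inside $K$, uniformly in $\nu$. For $0<\vartheta<\infty$ they are intermittent. Every spectral slope between $-1$ and $-3$, including $-5/3$, occurs for some $a$. The mechanism differs from Kolmogorov's, since in Theorem A the viscous dissipation $\nu\mathbb E\|u\|_1^2\asymp\nu^{\vartheta/2}$ tends to zero. When $\lambda>0$, a non-vanishing part of the energy escapes to infinite frequencies.

The main step is Proposition 4.1. It says that near a point $x_0$ the solution is close to an affine function $z(t)+W(t)\cdot(x-x_0)$, where $z$ solves (1.2) and $W$ solves a linear stochastic equation. The Laplacian annihilates affine functions, and the source of the remainder is quadratic. So the remainder may be estimated in a moment of order $p\in(\vartheta/2,\vartheta)$, where the dynamics contracts, with no loss in the final exponent. The power laws then come from the tail $\mathbb P(|W|>r)\asymp r^{-\vartheta}$. Theorem C uses a different argument, which compares two solutions whose forces differ by a small Girsanov shift.

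For $a=0$, upper and lower bounds with different exponents were obtained in [K97, K99, HK]. For instance, with the force multiplied by $\sqrt\nu$, Huang and Kuksin [HK] place $\mathbb E\|u\|^2_m$, $m\ge3$, between $\nu^{1-2m\kappa}$ and $\nu^{-m}$ for $\kappa<1/35$. Matching bounds are known for the Burgers equation [BK], and we follow that book in passing from $S_2$ to the spectrum. For passive scalars see [BBP].

The exponents $\min(p,\vartheta)$ and a transition at $\lambda=0$ were predicted, heuristically and numerically, by Kuramoto and Nakao [KuN, N] for arrays of dynamical units under long-wave random forcing. The role of the zero of $\Lambda$ in the two-point motion of finite-dimensional stochastic flows was established by Baxendale and Stroock [BS]. Section 3 adapts the spectral approach to moment Lyapunov exponents [A, B2] and the implicit renewal method of Goldie [G] for Kesten's theorem [Ke]. Positivity of $\lambda$ for small $a$ is due to Baxendale [B1]; see also [CE].

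**Notation.** $B_r\subset\mathbb R^n$ is the ball of radius $r$ centred at $0$, and $\|u\|_m=\|(-\Delta)^{m/2}u\|_{L^2(K)}$. Positive constants $c,C$ may depend on $a,n,\{b_s\},D,m,p$, but never on $\nu,\ell,k$. We write $X\asymp Y$ if $cY\le X\le CY$. The filtration is $\{\mathcal F_t\}$. Weak convergence of measures on $L^2(K)$ refers to the norm topology.

## 2 The equation near a point

### 2.1 Rescaling

Let $\sigma(x)^2=\sum b_s^2\varphi_s(x)^2$. Since $|\sin kx|\le k|\sin x|$ and $b_{\mathbf 1}\ne0$,
$$\sigma(x)\asymp\sin x_1\cdots\sin x_n,\qquad x\in K.\tag{2.1}$$
Take $x_0\in K$ and $\rho$ with $\max(\sigma(x_0),\nu^{1/3})\le\rho\le C$. The function
$$\rho^{-1/2}u(t/\rho,\,x_0+\rho x)\tag{2.2}$$
solves (1.1) with the same $a$, with viscosity $\nu/\rho^3\le1$, and with $b_s\varphi_s$ replaced by $e_s(x)=\rho^{-1}b_s\varphi_s(x_0+\rho x)$. We have $\sum_s|\partial^\alpha e_s|^2\le C_\alpha$ in $B_4$, uniformly in $x_0$ and $\rho$. Constants in our upper estimates depend on the force only through these bounds.

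In Sections 2–4 and 6.1, the symbols $u,\zeta,\nu$ denote the rescaled objects, and $\varepsilon=\sqrt\nu$.

We call the equation *normalised* if $\rho=\sigma(x_0)$. Then $\beta=\zeta(\cdot,0)$ is a standard complex Brownian motion, and we use it to drive (1.2). For a unit vector $e$,
$$\partial_e\zeta(t,0)=\gamma_0\beta(t)+\gamma\beta'(t),$$
where $\gamma_0,\gamma\in\mathbb R$ and $\beta'$ is a standard complex Brownian motion independent of $\beta$. The pair $(x_0,e)$ is *non-degenerate* if $\gamma\ne0$. This holds if $\partial_e(\varphi_s/\varphi_{\mathbf 1})(x_0)\ne0$ for some forced mode $s$. By analyticity, almost every pair is non-degenerate.

### 2.2 Pathwise bounds

Fix $m_0$ large compared with the number of derivatives under consideration. For $j\in\mathbb Z$ let $H_j$ be the norm of $\zeta-\zeta(j-1)$ in $C^{1/3}([j-1,j];C^{m_0}(B_3))$. These variables are i.i.d., and
$$\mathbb P(H_j>r)\le Ce^{-cr^2},\qquad \mathbb P(H_j\le r)\ge c(r)>0.$$
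For the second bound, cover a fixed compact set of probability at least $1/2$ by finitely many balls of radius $r$ and use Anderson's inequality.

Set $\Theta_j=\exp\big((1+H_j)^{3/2}\big)$. This variable has all moments. When working on a time interval $[j,k]$, we write $G$ for any factor of the form
$$G=\exp\Big(C\sum_{i=j}^k(1+H_i)^{6/5}\Big).$$
For every $\kappa>0$ we have $G\le C'(\Theta_j\cdots\Theta_k)^\kappa$, with $C'$ depending on $C$, $\kappa$ and $k-j$. The variables $\Theta_{j+1},\dots,\Theta_k$ are independent of $\mathcal F_j$.

**Lemma 2.1.** *(i) If $\|\zeta(t)-\zeta(s)\|_{C^2(B_3)}\le h$ for $s\le t\le s+T$, then*
$$|u(s+T,x)|\le C(T^{-1/2}+\varepsilon+h+h^{1/3}),\qquad x\in B_2.$$
*(ii) Let $H=1+H_j+H_{j+1}$. On $[j,j+1]\times B_1$ we have $|u|\le CH^{3/5}$. The functions $\varepsilon^k\nabla^ku$, $k\le m_0-4$, are bounded there and $\frac13$-Hölder in $t$, with constants at most $CH^C$. In the bounds at $t=j+1$ one may take $H=1+H_{j+1}$.*

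*The bounds on $|u|$ also hold for solutions of (1.2), whatever their data at time $s$ or $j-1$ respectively.*

*Proof.* The function $v=u-(\zeta(t)-\zeta(s))$ satisfies
$$(\partial_t-\nu\Delta)|v|\le-\tfrac a2|v|^3+C(h^3+h).$$
A large multiple of $(t-s)^{-1/2}+\varepsilon(9-|x|^2)^{-1}+h+h^{1/3}$ is a supersolution, infinite on the parabolic boundary. This proves (i). Taking $T=\frac14H^{-6/5}$ and $h=2H^{3/5}$, we get $|u|\le CH^{3/5}$ on $[j-\frac12,j+1]\times B_2$. The derivative bounds follow from interior parabolic estimates for $v$ in the variable $x/\varepsilon$. At $t=j+1$ this argument uses only the force on $[j,j+1]$. ∎

Since $\|Df(z)\|\le C|z|^2$, it follows that $\|J(t,s)^{\pm1}\|\le G$, starting one unit of time after $z$ is launched. Taking $\rho$ constant in (2.2), we also see that in the original variables
$$\mathbb E\sup_K|\nu^{k/2}\nabla^ku|^p\le C,\qquad k\ge0.\tag{2.3}$$

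## 3 The random oscillator

By Lemma 2.1 and ellipticity, (1.2) satisfies Doeblin's condition. Hence it has a unique stationary law, which attracts all others in total variation, exponentially and uniformly. For the stationary solution,
$$\lambda=\lim_{t\to\infty}t^{-1}\log\|J(t)\|=\inf_{t>0}t^{-1}\mathbb E\log\|J(t)\|.$$

### 3.1 Moments of the linearised flow

**Lemma 3.1.** *For every $q>0$ we have $\sup_z\mathbb E_z\|J(t)\|^q\le e^{C_q(1+t)}$, locally uniformly in $a$.*

*Proof.* The map $\Psi(z)=z|z|^{-i/a}$ conjugates $\dot z=f(z)$ to the non-expanding flow $\dot y=-a|y|^2y$. So the form $Q_z(w)=|D\Psi(z)w|^2$ does not increase along the deterministic linearised flow. It is comparable to $|w|^2$ and homogeneous of degree zero in $z$. Modify it for $|z|\le1$ so that it becomes smooth and stays positive definite. The first two $z$-derivatives of $\log Q_z(w)$ are then bounded. By Itô's formula, $\log Q_{z(t)}(J(t)w)$ has drift at most $C$ and a martingale part with bracket at most $Ct$. ∎

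**Lemma 3.2.** *Let $a<1/\sqrt3$. The process $(z(t),w(t))$, where $w(t)=J(t)w$, has a jointly continuous transition density on $\mathbb C\times(\mathbb C\setminus0)$. At any time $t>0$ it gives positive probability to every non-empty open set.*

*Proof.* We have
$$Df(z)w=-(a+i)(2|z|^2w+z^2\bar w).\tag{3.1}$$
Applying $\partial_{z_1}^2-\partial_{z_2}^2$ and $\partial_{z_1}\partial_{z_2}$ gives $-4(a+i)\bar w$ and $-2i(a+i)\bar w$. These span $\mathbb C$, so Hörmander's theorem gives the density.

For the support we may treat $z(t)$ as a control, since fast changes of $z$ hardly move $w$. If $z=re^{i\phi}w/|w|$, then
$$\frac d{dt}\log w=-r^2(a+i)(2+e^{2i\phi}).$$
These velocities fill the sector of half-angle $\pi/6$ around $-(a+i)$. As $\arctan a<\pi/6$, this sector contains $-i$ in its interior. So it covers $\mathbb C$ modulo $2\pi i$, and any non-zero $w$ can be reached in any time. ∎

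**Lemma 3.3.** *Let $a<1/\sqrt3$ and $p>0$. Then $\sup_z\mathbb E_z\|J(k)\|^p\le Ce^{\Lambda(p)k}$. There is a continuous function $\psi_p(z,w)$, homogeneous of degree $p$ in $w$ and positive for $w\ne0$, such that*
$$\mathbb E_z\psi_p(z(1),J(1)w)=e^{\Lambda(p)}\psi_p(z,w),$$
$$|\psi_p(z,w)-\psi_p(z,w')|\le C|w-w'|^{p\wedge1}(|w|+|w'|)^{p-p\wedge1}.\tag{3.2}$$
*As a function of $a$, $\Lambda(p)$ is continuous on $(0,1/\sqrt3)$ and upper semicontinuous on $(0,\infty)$.*

*Proof.* On $C_b(\mathbb C\times S^1)$ define
$$PF(z,v)=\mathbb E_z\big[|w|^pF(z(1),w/|w|)\big],\qquad w=J(1)v.$$
Its spectral radius is $e^\Lambda$, where $\Lambda=\Lambda(p)\ge p\lambda$ by Jensen's inequality. Let $\chi_R(z)$ be a compactly supported cut-off, equal to one for $|z|\le R$. Lemmas 2.1 and 3.1 give $\|P(1-\chi_R)\|\to0$ as $R\to\infty$. By Lemma 3.2, $\chi_RP\chi_R$ is a norm limit of operators with continuous, compactly supported kernels. Hence $P^2$ is compact.

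The Krein–Rutman theorem yields $\psi\ge0$, $\psi\not\equiv0$, with $P\psi=e^\Lambda\psi$. By Lemma 3.2, $\psi>0$, so $\chi_R\le C_R\psi$. For large $R$,
$$\|P^k\|\le\|P^k\chi_R\|+\|P^{k-1}\|\,\|P(1-\chi_R)\|\le Ce^{\Lambda k}+\tfrac12e^\Lambda\|P^{k-1}\|.$$
Thus $\|P^k\|\le Ce^{\Lambda k}$. By the mean ergodic theorem, the Cesàro means of $e^{-\Lambda k}P^k1$ converge to an eigenfunction which is at least $c\psi$. Let $\psi_p$ be its homogeneous extension. Each function $e^{-\Lambda k}\mathbb E_z|J(k)w|^p$ satisfies (3.2) with the same constant, and so does $\psi_p$.

The function $P^kF$ is jointly continuous in $(a,z,v)$. Inserting $\chi_R$ after the first step, we get $\limsup_{a'\to a}\|P_{a'}^{k+1}\|\le C\|P_a^k\|$. This gives upper semicontinuity for all $a$.

For lower semicontinuity take $F=\chi_R\psi$. Then $P^kF\ge e^{\Lambda k}(\psi-o(1))$ as $R\to\infty$, uniformly in $k\geq1$. Fix $R$ large and apply $P$ once more. By Lemma 3.2, $P^{k+1}F\ge ce^{\Lambda k}$ on the compact support of $F$. For fixed $k$ and $a'$ near $a$, we obtain $P^{k+1}_{a'}F\ge c'e^{\Lambda k}F$, with $c'$ independent of $k$. This bounds the spectral radius of $P_{a'}$ from below, as required. ∎

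**Lemma 3.4.** *Let $a<1/\sqrt3$, let $z$ be stationary, and let $v$ be an $\mathcal F_0$-measurable unit vector. For all integers $k\ge1$ and all $M\ge1$,*
$$\mathbb P\big(|\log|J(k)v||\le M\big)\le CMk^{-1/2},\tag{3.3}$$
$$\mathbb P\big(\|J(k)\|>M|J(k)v|\big)\le CM^{-c}.\tag{3.4}$$

*Proof.* Choose $R$ so that $\mathbb P_z(|z(1)|\le R)\ge\frac12$ for all $z$. By Lemma 3.2, when $|z(j)|\le R$ the conditional law of
$$\big(z(j+1),\ \arg w(j+1),\ \log|w(j+1)|-\log|w(j)|\big)$$
dominates a fixed multiple $c$ of the uniform law on a fixed product of a disc, an arc and an interval. Realise such a step by tossing a coin with success probability $c$ and, on success, sampling from this uniform law. Outside an event of probability $Ce^{-c'k}$, there are at least $c'k$ successes in $k$ steps.

Condition on the coins, on all $(z(j),\arg w(j))$, and on the increments of $\log|w|$ at the steps without success. The remaining increments are independent and uniform. A sum of $N$ of them has density at most $CN^{-1/2}$. This proves (3.3).

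Let $\tau$ be the end of the first successful step. The direction of $w(\tau)$ is uniform on an arc and independent of $z(\tau)$ and of the later noise. For any real $2\times2$ matrix $A\neq0$, the set $\{\phi:|Ae^{i\phi}|\le\eta\|A\|\}$ has measure at most $C\eta$. Also,
$$\mathbb E\max_{i\le j}\|J(i)\|\|J(i)^{-1}\|\le e^{C(j+1)}.$$
Taking $\eta=M^{-1/2}$, we bound the probability in (3.4) by
$$Ce^{-c'j}+e^{C(j+1)}M^{-1/2}+CM^{-1/2}.$$
Now let $j$ be a small multiple of $\log M$. ∎

### 3.2 The exponent $\vartheta$

**Proposition 3.5.** *The function $\Lambda$ is negative on $(0,\vartheta)$ and positive on $(\vartheta,\infty)$. We have $\vartheta=\infty$ if and only if $a\ge1/\sqrt3$, and $\vartheta=0$ if and only if $\lambda\ge0$. For small $a$ we have $\lambda>0$. The map $\vartheta:(0,\infty)\to[0,\infty]$ is continuous and onto.*

*Proof.* Let $a\ge1/\sqrt3$. By (3.1),
$$w\cdot Df(z)w\le(\sqrt{1+a^2}-2a)|z|^2|w|^2\le0,$$
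so $\|J\|\le1$ (this bound is well known, see [B1, Section 2.1]). The matrix $Df(1)$ has trace $-4a$ and positive determinant. With probability bounded below uniformly in $z(0)$, the path reaches a small neighbourhood of $1$ and stays there until a fixed large time $T$, so that $\|J(T)\|\le\frac12$. Thus $\Lambda(p)<0$ for all $p>0$.

Let $a<1/\sqrt3$. Lemma 3.2 gives $\mathbb P_z(|z(1)|<1,\,|J(1)v|>2)\ge c$ for $|z|\le1$ and $|v|=1$. Hence $\Lambda(p)\ge p\log2+\log c$, and $\vartheta<\infty$.

Suppose that $\Lambda(p/2)=\Lambda(p)=0$ for some $p>0$. Lemma 3.3 then gives $\mathbb E|J(k)v|^{p/2}\ge c$ and $\mathbb E|J(k)v|^p\le C$. By the Paley–Zygmund and Chebyshev inequalities, this contradicts (3.3). As $\Lambda$ is convex and $\Lambda(0)=0$, its signs are as stated. Together with Lemma 3.3, this implies the continuity of $\vartheta$.

If $\vartheta>0$, then $\lambda\le\Lambda(p)/p<0$ for small $p$. Conversely, let $\lambda<0$ and put
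$$X=\log^+\|J(s)\|+\log\|J(s+t,s)\|,\qquad s,t\ge1.$$
Uniform mixing and Lemmas 2.1 and 3.1 give $\mathbb E_zX\le Cs+\lambda t/2+Ce^{-cs}t$ for large $t$. Choose $s$ and then $t$ so that this is at most $-1$. The exponential moments of $|X|$ are bounded uniformly in $z$, so $\sup_z\mathbb E_ze^{pX}<1$ for small $p$. Thus $\vartheta>0$.

Finally, by [B1, Theorem 3.1], the Lyapunov exponent of $dz=-(1+ib)|z|^2z\,dt+d\beta$ is asymptotic to a positive multiple of $b^{2/3}$ as $b\to\infty$. Rescaling $z$ and $t$ turns (1.2) into this equation with $b=1/a$. So $\lambda>0$ for small $a$, and $\vartheta$ is onto. ∎

### 3.3 The tail of the gradient

Until the end of Section 5 we assume that $\vartheta>0$. Put $\theta=\vartheta$ if $\vartheta<\infty$; otherwise let $\theta$ be an arbitrary positive number. For $\ell\le1$ set
$$\Phi_q(\ell)=\ell^{\min(q,\theta)}\quad(q\ne\theta),\qquad\Phi_\theta(\ell)=\ell^\theta\log(2/\ell).$$
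We use two elementary facts. Let $Y\ge0$ satisfy $\mathbb P(Y>r)\le(b/r)^\theta$ for all $r>0$. Then
$$\mathbb E(Y\wedge1)^q\le Cb^\theta\ \text{ if }q>\theta,\qquad \mathbb E(Y\wedge1)^q\le C\Phi_q(b)\ \text{ if }b\le1.\tag{3.5}$$
Only the values $r\le1$ are needed for (3.5). If, in addition, $A\ge0$ and $\mathbb E(A^{2\theta}\mid Y)\le1$, then
$$\mathbb P(AY>r)\le\mathbb E(Y/r\wedge1)^{2\theta}\le C(b/r)^\theta.\tag{3.6}$$

For the normalised force consider
$$dW=Df(z)W\,dt+d\,\partial_e\zeta(t,0).\tag{3.7}$$
We have $W(j)=J(j,j-1)W(j-1)+\xi_j$, where $|\xi_j|\le G$ by integration by parts. If $z$ is stationary, the series $W(0)=\sum_{j\ge0}J(0,-j)\xi_{-j}$ converges in $L^p$ for every $p<\vartheta$. It defines a stationary solution $(z,W)$.

**Proposition 3.6.** *For this solution, $\mathbb P\big(\Theta_0(1+|W(0)|)>r\big)\le Cr^{-\theta}$. If $\vartheta<\infty$ and $\gamma\ne0$, then $\mathbb P(|W(0)|>r)\ge c(\gamma_0,\gamma)r^{-\vartheta}$ for $r\ge1$.*

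*Proof.* For $\vartheta=\infty$ the moment bounds suffice. So let $\vartheta<\infty$.

*Step 1.* Put $F_r=\psi_\vartheta\wedge r^\vartheta$ and
$$g_r(z,w)=F_r(z,w)-\mathbb E_zF_r(z(1),J(1)w)=r^\vartheta g_1(z,w/r).$$
The function $g_1$ is continuous. By Jensen's inequality and Lemma 3.2, it is strictly positive for $w\ne0$. Where $\psi_\vartheta\le1$, it equals $\mathbb E_z(\psi_\vartheta(z(1),J(1)w)-1)^+$. Hence $g_1\le C(|w|\wedge1)^{2\vartheta}$ everywhere. Stationarity gives
$$\mathbb Eg_r(z(0),W(0))=\mathbb E\big[F_r(z(1),W(1))-F_r(z(1),W(1)-\xi_1)\big].\tag{3.8}$$
By (3.2), the integrand on the right is dominated by
$$C|\xi_1|^{\vartheta\wedge1}(|W(1)|+|\xi_1|)^{\vartheta-\vartheta\wedge1},$$
which belongs to $L^{1+c}$. The truncation has no effect when $|W(1)|+|\xi_1|\le cr$. So (3.8) is bounded, and it equals $\kappa+O(r^{-c})$ for some $\kappa\ge0$.

*Step 2 (upper bound).* By Step 1,
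$$\mathbb P(|z(0)|\le R,\ r<|W(0)|\le2r)\le C_Rr^{-\vartheta}.$$
Thus $Y_j=|W(-j)|1_{|z(-j)|\le R}+|\xi_{-j}|$ has tail at most $C_Rr^{-\vartheta}$. Going back to the last integer time at which $|z|\le R$, we find
$$|W(0)|\le\sum_{j\ge0}A_jY_j,\qquad A_j=\prod_{0\le i<j}\|J(-i,-i-1)\|\,1_{|z(-i)|>R}.$$
For large $R$, Lemmas 2.1 and 3.1 give $\mathbb E\big((4^jA_j)^{2\vartheta}\mid\mathcal F_{-j}\big)\le1$. By (3.6),
$$\mathbb P(A_jY_j>2^{-j-1}r)\le C2^{-j\vartheta}r^{-\vartheta}.$$
Summing, we get $\mathbb P(|W(0)|>r)\le Cr^{-\vartheta}$. To insert the factor $\Theta_0$, apply (3.6) to $\Theta_0\|J(0,-1)\|\cdot|W(-1)|$.

*Step 3 (lower bound).* If $\kappa=0$, Step 2 works with an exponent slightly larger than $\vartheta$. Then $\mathbb E|W(0)|^p<\infty$ for some $p>\vartheta$. Reverse the sign of the increments of $\beta'$ on $[0,1]$. This gives a process $W'$ with the same law as $W$, and
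$$W(k)-W'(k)=J(k,1)w,\qquad w=2\gamma\int_0^1J(1,s)\,d\beta'(s)\ne0\ \text{ a.s.}$$
Therefore $\mathbb E|W(k)-W'(k)|^p\ge ce^{\Lambda(p)(k-1)}\mathbb E\psi_p(z(1),w)\to\infty$, a contradiction.

So $\kappa>0$, and $\mathbb E(|W(0)|/r\wedge1)^{2\vartheta}\ge cr^{-\vartheta}$ for large $r$. By Step 2, the event $|W(0)|\le\eta r$ contributes at most $C\eta^\vartheta r^{-\vartheta}$ to this expectation. Taking $\eta$ small completes the proof. ∎

## 4 Approximation by affine functions

In this section the equation is normalised. Let $W=(W_1,\dots,W_n)$ solve (3.7) for the coordinate directions. We launch $(z,W)$ at a time $-T$ from its stationary law, independently of everything else. For $\ell\ge\varepsilon$ put
$$\Gamma_\ell(x)=\sum_{i=1}^n\cosh(x_i/\ell),\qquad[v]_\ell=\sup_{B_1}|v|/\Gamma_\ell.$$
Note that $\nu\Delta\Gamma_\ell=(\varepsilon/\ell)^2\Gamma_\ell\le\Gamma_\ell$.

### 4.1 The main estimate

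**Proposition 4.1.** *Let $\theta/2<p<\theta$ and $\varepsilon\le\ell\le1$. The remainder $r=u-z-W\cdot x$ satisfies*
$$\mathbb E\big(\Theta_0[r(0)]_\ell\wedge1\big)^p\le C(\ell^\theta+e^{-cT}).$$

*Proof.* We shall choose an integer $\tau$, and then numbers $M\ge e^\tau$ and $\eta\in(0,1)$. For integers $k\le0$ with $k\tau\ge2-T$ define
$$\omega_k=1+M^k\Gamma_\ell,\qquad\delta_k=\sup_{B_1}\frac{|r(k\tau)|}{\omega_k},\qquad\ell_k=\ell(1+|k|),\qquad d_k=\ell_k(1+|W(k\tau)|).$$
Since $|x|/\ell\le\sqrt n\,(|k|\log M+\log2\omega_k)$, we have
$$|x|^2+\ell^2\le C_M\ell_k^2\,\omega_k(x).\tag{4.1}$$

*Step 1 (one block).* Shift time so that $[k\tau,(k+1)\tau]$ becomes $[0,\tau]$. The factors $G$ may depend on $\tau$, but not on $M$.

Let $q$ be $\zeta(t,x)-\zeta(0,x)$ minus its Taylor polynomial of degree one at $x=0$. Then $|q|\le G|x|^2$ and $|\Delta q|\le G$. The function $V=r-q$ solves
$$\dot V-\nu\Delta V-Df(z)V=F,$$
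$$F=f(u)-f(z)-Df(z)(u-z)+\nu\Delta q+Df(z)q.$$
Let $N=\sup(|u|+|z|)$ on $[0,\tau]\times B_1$. By Lemma 2.1, $e^{CN^2\tau}\le G$. We have $u-z=V+(W\cdot x+q)$, and (4.1) gives $|W\cdot x+q|^2\le C_MGd_k^2\omega_k$. Since also $|u-z|\le N$,
$$|F|\le C\min(N|V|^2,N^2|V|)+C_MGd_k^2\omega_k.$$
On $\partial B_1$, again by (4.1), $|V|\le G(1+|W(0)|)\le C_MGd_k^2\omega_k$.

Using the linear bound on $F$ and the maximum principle, we get
$$|V|+|r|\le G\hat\delta\,\omega_k,\qquad\hat\delta=\delta_k+C_Md_k^2.\tag{4.2}$$
Next, $J(\tau,t)V(t)$ solves the heat equation with source $J(\tau,t)F$. Insert (4.2) in the quadratic bound on $F$ and note that $\nu\Delta\omega_k^2\le C\omega_k^2$. The maximum principle gives
$$|r(\tau)|\le\|J(\tau)\|\,\delta_k(1+e^\tau M^k\Gamma_\ell)+G(\hat\delta^2+C_Md_k^2)\,\omega_k^2.\tag{4.3}$$
Where $M^k\Gamma_\ell\le1$ we have $\omega_k\le2$, and we use (4.3). Elsewhere $\omega_k\le2\omega_{k+1}/M$, and we use (4.2). The result is
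$$\delta_{k+1}\le\big(\|J(\tau)\|+G\delta_k+G/M\big)\delta_k+C_MG(d_k^2+d_k^4).\tag{4.4}$$

*Step 2 (small remainders contract).* In the original time set
$$X_k=\Theta_{k\tau}\delta_k,\qquad Y_k=\Theta_{k\tau}d_k,\qquad U_k=(X_k\wedge\eta)^p.$$
In the shifted time $G\le\Theta_0G'$, where $G'=C_\tau\Theta_1\cdots\Theta_\tau$ is independent of the past. So (4.4) yields
$$X_{k+1}\le\Theta_\tau\big(\|J(\tau)\|+G'X_k+G'/M\big)X_k+C_M\Theta_\tau G'(Y_k^2+Y_k^4).$$
Conditioning at time $\tau-1$ and using Lemma 3.1, we get
$$\mathbb E\big((\Theta_\tau\|J(\tau)\|)^p\mid\mathcal F_0\big)\le C\sup_z\mathbb E_z\|J(\tau-1)\|^p,\tag{4.5}$$
with $C$ independent of $\tau$. The right side tends to zero, since $\Lambda(p)<0$. Choose $\tau$ large, then $M$ large and $\eta$ small. We obtain
$$\mathbb E(U_{k+1}\mid\mathcal F_{k\tau})\le\tfrac12U_k+C(Y_k\wedge1)^{2p}\qquad\text{on }\{X_k<\eta\}.$$
On $\{X_k\ge\eta\}$ we have trivially $U_{k+1}\le U_k$. Since $2p>\theta$, Proposition 3.6 and (3.5) give $\mathbb E(Y_k\wedge1)^{2p}\le C\ell_k^\theta$.

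*Step 3 (large remainders are erased).* We may assume that $\ell$, and hence $\varepsilon$, is small, as otherwise there is nothing to prove. By Lemma 2.1(i), there are an integer $j$ and a number $h\in(0,1)$ such that
$$X_{k+j}\le\eta/4+CY_{k+j}\qquad\text{if }H_i\le h\text{ for all }k\tau<i\le(k+j)\tau.$$
This event is independent of $\mathcal F_{k\tau}$ and has probability at least $c$. Moreover, $\mathbb P(CY_{k+j}>\eta/4)\le C'\ell_k^\theta$.

Use these facts on $\{X_k\ge\eta\}$, and apply Step 2 to $j$ consecutive blocks on $\{X_k<\eta\}$. We find
$$\mathbb EU_{k+j}\le(1-c)\,\mathbb EU_k+C\ell^\theta(1+|k|)^\theta,\qquad k+j\le0.$$
Iteration gives $\mathbb EU_0\le C(\ell^\theta+e^{-cT})$. It remains to note that $\omega_0\le2\Gamma_\ell$. ∎

From now on we take $T$ so large that $e^{-cT}\le\varepsilon^\theta$.

**Corollary 4.2.** *For $q>0$ and $\varepsilon\le\ell\le1$ we have $\mathbb E\big(\Theta_0[u(0)-z(0)]_\ell\big)^q\le C\Phi_q(\ell)$.*

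*Proof.* Put $\mathcal Y_j=\Theta_j([u(j)-z(j)]_\ell+\ell)$. Propositions 3.6 and 4.1, applied at time $-1$, give $\mathbb P(\mathcal Y_{-1}>\delta)\le C(\ell/\delta)^\theta$ for $\delta\le1$. The function $u-z$ solves a linear equation with potential $O(N^2)$ and force $\dot\zeta(t,x)-\dot\zeta(t,0)$. Since $|x|+\nu\le C\ell\Gamma_\ell$, the argument for (4.2) gives
$$[u(t)-z(t)]_\ell\le G\big([u(j)-z(j)]_\ell+\ell\big),\qquad t\ge j.\tag{4.6}$$
Together with Lemma 2.1, this implies $\mathcal Y_0\le C\Theta_0^2(\mathcal Y_{-1}\wedge1)$. The two factors are independent, so (3.5) applies. ∎

### 4.2 Derivatives

**Proposition 4.3.** *For $m\ge1$ and $p>0$ we have $\mathbb E[\varepsilon^m\nabla^mu(0)]_\varepsilon^p\le C\Phi_{mp}(\varepsilon)$.*

*Proof.* For $A\ge1$ put $Z_j(t,A)=[\varepsilon^j\nabla^ju(t)]_{A\varepsilon}$. We prove by induction on $l=1,\dots,m$ that
$$\mathbb E(\Theta_0Z_j(0,A))^p\le C\Phi_{lp}(\varepsilon)\qquad\text{for all }l\le j\le m,\ p>0,\ A\ge1.\tag{4.7}$$
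Constants may depend on $A$. It suffices to treat large $A$ and, by Lemma 2.1, small $\varepsilon$. For $|x|\ge\frac12$ we have $\varepsilon^{m+1}\Gamma_{A\varepsilon}\ge c$, so Lemma 2.1 takes care of this region and of all boundary terms.

For $l=1$, apply interior estimates in the variable $x/\varepsilon$ to the linear equation for $u-z$. With (4.6) and $\ell=A\varepsilon$, they give $\Theta_0Z_j(0,A)\le C\Theta_0^2(\mathcal Y_{-1}\wedge1)$. We conclude as in Corollary 4.2.

Assume (4.7) up to the index $l$, and let $l+1\le j\le m$. For $p>\theta$ there is nothing new to prove. The case $p=\theta$ follows from the others by Hölder's inequality. So let $p<\theta$. Put $A'=(m+1)A$ and
$$Z=\varepsilon+[u(0)-z(0)]_{A'\varepsilon}+\sum_{i=1}^mZ_i(0,A')^{1/\min(i,l)}.$$
Then $Z\le G$. By the induction hypothesis and Corollary 4.2, $\mathbb E(\Theta_0^{1/l}Z)^q\le C\Phi_q(\varepsilon)$ for all $q$.

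For $|\alpha|=i$, the function $v=\varepsilon^i\partial^\alpha u$ solves
$$\dot v-\nu\Delta v-Df(u)v=\Pi_\alpha+\varepsilon^i\partial^\alpha\dot\zeta.$$
Here $\Pi_\alpha$ is a sum of products of two or three scaled derivatives of lower positive order and of total order $i$, with coefficients bounded by $G$. The maximum principle and induction on $i$ give, on $[0,\tau]\times B_1$,
$$|\varepsilon^i\nabla^iu|\le GZ^{\min(i,l)}\Gamma_{A'\varepsilon}^i.$$
For $i=j\ge l+1$, each product in $\Pi_\alpha$ therefore contains at least $l+1$ factors $Z$. By (4.6), so does $(Df(u)-Df(z))v$. Also $\Gamma_{A'\varepsilon}^{m+1}\le C\Gamma_{A\varepsilon}$. Applying the maximum principle to $J(\tau,t)v(t)$, after subtracting the force, we obtain
$$Z_j(\tau,A)\le e^{\tau/A^2}\|J(\tau)\|\,Z_j(0,A)+GZ^{l+1}.$$
Choose $\tau$ large and $A\ge\sqrt\tau$. By (4.5),
$$\mathbb E(\Theta_\tau Z_j(\tau,A))^p\le\tfrac12\mathbb E(\Theta_0Z_j(0,A))^p+C\Phi_{(l+1)p}(\varepsilon).$$
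The two expectations are finite and, by stationarity, equal. This proves (4.7) for $l+1$. ∎

## 5 Power laws

We return to the original variables. We shall use the standard interpolation inequality
$$\int_{x+B_\ell}|\nabla u|^q\le C\int_{x+B_\ell}\Big(\ell^{-q}|u-u(x)|^q+\ell^{(m-1)q}|\nabla^mu|^q\Big),\qquad q\ge1.\tag{5.1}$$

### 5.1 Proof of Theorem B

*Step 1 (upper bounds).* On $D$ we have $\sigma\asymp1$, so normalisation at a point of $D$ changes all scales by bounded factors. The upper bounds in assertions 1 and 2 follow from Corollary 4.2 and Proposition 4.3. If $\vartheta=\infty$, we take $\theta$ large.

*Step 2 (lower bound for $S_p$).* Normalise at a non-degenerate pair $(x_0,e)$, and let $h\ge c\varepsilon$ be small. Then
$$|u(he)-u(0)-hW\cdot e|\le C[r]_{Ch}.$$
Fix $p'\in(\theta/2,\theta)$. If $\vartheta<\infty$, Propositions 3.6 and 4.1 give, for $h\le\delta\le1$,
$$\mathbb P(|u(he)-u(0)|>\delta)\ge c(h/\delta)^\vartheta-Ch^\vartheta\delta^{-p'}.$$
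As $p'<\vartheta$, the right side is at least $\frac c2(h/\delta)^\vartheta$ for $\delta\le\delta_0$. Integration against $\delta^{p-1}d\delta$ gives $\mathbb E|u(he)-u(0)|^p\ge c\Phi_p(h)$.

If $\vartheta=\infty$, take $\delta=h$. Given $\beta$ and the past up to time $-1$, the vector $W(0)\cdot e$ is a non-degenerate Gaussian. So $\mathbb P(|W\cdot e|>2)>0$, while the error $Ch^{\theta-p'}$ tends to zero. This gives the lower bound $ch^p$.

The constants depend on $(x_0,e)$, but they may be taken uniform on a set of pairs of positive measure. Integrating over this set and over $h\asymp\ell$ proves assertion 1.

*Step 3 (lower bound for derivatives).* Let $\vartheta<\infty$ and $q>\max(\vartheta,1)$. Assertion 1 with $\ell=\sqrt\nu$, applied in a smaller ball, shows that $\mathbb E\int|\nabla u|^q\ge c\nu^{(\vartheta-q)/2}$ over any interior ball. Now integrate (5.1) in $x$, with $\ell=A\sqrt\nu$. We get
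$$c\nu^{\vartheta/2}\le CA^{\vartheta-q}\nu^{\vartheta/2}+C_AI(q),\qquad I(p):=\mathbb E\int_D|\nu^{m/2}\nabla^mu|^p.$$
For large $A$ this gives $I(q)\ge c\nu^{\vartheta/2}$. The function $I$ is log-convex, and $I(p)\le C_p\nu^{\vartheta/2}$ for all $p>\vartheta/m$. Placing $q$ between $p$ and another exponent in this range, we get the lower bound for every $p>\vartheta/m$.

*Step 4 (inviscid limit).* Couple stationary solutions $u_\nu$ and $u_{\nu'}$ so that their forces have the same increments after time $-T$. At an interior point $x$, apply Proposition 4.1 to both, with the same oscillator $z$. It follows that $u_\nu(0,x)-u_{\nu'}(0,x)\to0$ in probability as $\nu,\nu'\to0$ and $T\to\infty$. By (2.3), the convergence holds in $L^2(\Omega\times K)$. So $\{\mu_\nu\}$ is Cauchy in the Kantorovich metric on $L^2(K)$. ∎

### 5.2 Proof of Theorem A

For $x\in K$ use (2.2) with $\rho=\max(\sigma(x),\nu^{1/3})$. If $\rho=\sigma(x)$, apply Proposition 4.3. Otherwise the rescaled viscosity equals one, and we apply Lemma 2.1. In both cases
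$$\mathbb E|\nabla^mu(x)|^2\le C\rho^{1-2m}(\nu/\rho^3)^{-m+\vartheta/2}=C\nu^{-m+\vartheta/2}\rho^{1+m-3\vartheta/2}.$$
The exponent of $\rho$ exceeds $-1$. By (2.1), the integral of this factor over $K$ is bounded. This gives the upper bound for $\mathbb E\|u\|_m^2$. The lower bound is contained in Theorem B.

Now let $|y|\le\ell\le1$ and $\rho=\max(\sigma(x),\nu^{1/3},\ell)$. We claim that
$$\mathbb E|u(x+y)-u(x)|^2\le C\rho\,(\ell/\rho)^\vartheta.$$
If $\rho\ne\sigma(x)$, this follows from Lemma 2.1. If $\rho=\sigma(x)$, let $\varepsilon^2=\nu/\rho^3$. For $\ell/\rho\ge\varepsilon$ use Corollary 4.2. For $\ell/\rho<\varepsilon$ use Proposition 4.3 with $m=1$, together with $(\ell/\rho)^2\varepsilon^{\vartheta-2}\le(\ell/\rho)^\vartheta$.

The integral of $\rho^{1-\vartheta}$ over $K$ is bounded, because $\vartheta<2$. Averaging in $y$ and using Parseval's identity, we obtain
$$\Sigma(k):=\sum_s\min(1,|s|/k)^2\,\mathbb E|u_s|^2\le Ck^{-\vartheta},\qquad k\ge1.$$
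In particular, $\sum_{|s|\ge k}\mathbb E|u_s|^2\le Ck^{-\vartheta}$, which gives the upper bound for $E(k)$.

By Theorem B, $\Sigma(k)\ge cS_2(1/k)\ge ck^{-\vartheta}$ for $k_0\le k\le\nu^{-1/2}$. The modes $|s|>Mk$ contribute at most $CM^{-\vartheta}k^{-\vartheta}$ to $\Sigma(k)$. By dyadic summation, the modes $|s|<k/M$ contribute at most $CM^{\vartheta-2}k^{-\vartheta}$. Taking $M$ large gives the lower bound for $E(k)$. ∎

## 6 The chaotic regime

In this section we prove Theorem C. Thus $\lambda\ge0$ and $a<1/\sqrt3$. The upper bounds follow from (2.3).

### 6.1 Lower bound for the dissipation

Choose a forced mode $s\neq\mathbf 1$ and a small ball $D'$ in the interior of $D$ on which $|\nabla(\varphi_s/\varphi_{\mathbf 1})|\ge c$. Normalise at $x_0\in D'$. Some linear combination $g$ of $e_{\mathbf 1}$ and $e_s$, with bounded coefficients, satisfies $g(0)=0$ and $\nabla g(0)=e$, where $|e|=1$. We use the variable $y=x/\varepsilon$ and put $L=\lceil\log\varepsilon^{-2}\rceil$.

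*Step 1 (expanding paths).* Let $z$ be stationary and $Y=\log\|J(T)\|$, where $T=C_1L^2$ is an integer. We have $\mathbb EY\ge\lambda T\ge0$ and $\mathbb EY^2\le CT^2$. For large $C_1$, (3.3) applied to $v=1$ and $v=i$ gives $\mathbb P(|Y|\le8L)\le\frac12$. Hence $\mathbb EY^+\ge2L$, and by Cauchy–Schwarz $\mathbb P(Y\ge3L/2)\ge cL^{-2}$. So for some $v\in\{1,i\}$ the vector $w(t)=J(t)v$ satisfies $|w(T)|\ge\varepsilon^{-2}$ with probability at least $cL^{-2}$.

Let $\mathcal E$ be the set of paths $z$ on $[0,T]$ for which
$$|w(T)|\ge\varepsilon^{-2},\qquad\sup_{[0,1]}|w|\le L,\qquad\|J(t,s)\|\,|w(s)|\le M|w(t)|\quad(0\le s\le t\le T).\tag{6.1}$$
Apply (3.4) to all pairs of integer times. Also, outside an event of probability $O(L^{-10})$, we have $\|J^{\pm1}\|\le L$ on all subintervals of length at most one. Therefore $\mathbb P(z\in\mathcal E)\ge cL^{-2}$ if $M$ is a sufficiently large power of $L$.

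*Step 2 (two changes of measure).* Set
$$R=L^5,\qquad\delta_1=(MTRL^2)^{-1},\qquad\delta=\delta_1/R.$$
Call a solution *laminar* if
$$|u|\le L,\qquad|\nabla_yu|+|\Delta_yu|\le\delta\qquad\text{for }-L\le t\le T,\ |y|\le R.$$
Let $P_0$ be the probability that $u$ is not laminar.

Let $\tilde z$ start from $u(-L,0)$ at time $-L$ and solve (1.2) with the additional drift $\Delta_yu(t,0)1_{|\Delta_yu(t,0)|\le\delta}$. If $u$ is laminar, then $\tilde z=u(\cdot,0)$. Since $\delta^2(T+L)\le1$, Girsanov's theorem removes this drift with a density bounded in $L^2$. Under the new measure the law of $\tilde z(0)$ is within $Ce^{-cL}$ of the stationary law. By Cauchy–Schwarz,
$$\mathbb P(\tilde z\in\mathcal E)\ge cL^{-4}.$$

From now on $J$ and $w$ are computed along $\tilde z$. Let $u'$ coincide with $u$ for $t\le0$ and solve the equation with the additional force
$$\varepsilon\,w(t)\,g(x)\,1_{\{0\le t\le1,\ |w(t)|\le L\}}.$$
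This is a bounded adapted shift of two of the Brownian motions. By Girsanov's theorem again, $u'$ fails to be laminar with probability at most $CP_0^{1/2}$.

*Step 3.* We claim that, for small $\nu$, it is impossible for $u$ and $u'$ both to be laminar when $\tilde z\in\mathcal E$. Suppose the contrary. Put
$$A(t)=\varepsilon^2|w(t)|,\qquad g_\varepsilon(y)=g(\varepsilon y)/\varepsilon,\qquad r=u'-u-(t\wedge1)\,\varepsilon^2w\,g_\varepsilon.$$
Let $t_*$ be the first time at which $A=\delta_1$. By (6.1), $1<t_*\le T$.

Consider an interval $[0,t_1]\subset[0,t_*]$ on which $|u'(t,0)-u(t,0)|\le\delta_1$. On this interval, for $|y|\le R$, both solutions are within $C\delta_1$ of $\tilde z$. Since $|g_\varepsilon|\le CR$ and $|\Delta_yg_\varepsilon|\le C\varepsilon$,
$$|\dot r-\Delta_yr-Df(\tilde z)r|\le CL\delta_1(|r|+RA)+C\varepsilon A,\qquad r(0)=0.$$
The function $\omega=1+e^{t-R/(2\sqrt n)}\sum\cosh y_i$ solves the heat equation, and $\omega\le2$ for $|y|\le1$. We have $A\ge\varepsilon^2e^{-CL^2T}$ and $L^2T=o(R)$. So on $|y|=R$,
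$$|r|\le1\le\varepsilon A\omega/M.$$

Let $\mathcal N=\sup|r|/(A\omega)$ over $[0,t_1]\times B_R$. For fixed $t$, apply the maximum principle to $s\mapsto J(t,s)r(s)$. By (6.1), $\|J(t,s)\|A(s)\le MA(t)$, and we get
$$\mathcal N\le\varepsilon+CMT\big(L\delta_1(\mathcal N+R)+\varepsilon\big)\le C(\mathcal N+1)/L.$$
Thus $\mathcal N\le C/L$. In particular $|u'(t,0)-u(t,0)|\le C\delta_1/L$, so by continuity we may take $t_1=t_*$.

At time $t_*$, the values of $u'-u$ at $y=e$ and at $y=0$ then differ by at least $\delta_1/2$. But laminarity bounds this difference by $2\delta$. This contradiction proves the claim.

*Step 4.* By Steps 2 and 3, $cL^{-4}\le P_0+CP_0^{1/2}$, so $P_0\ge cL^{-8}$. By Lemma 2.1, outside an event of probability $O(L^{-10})$, the functions $\nabla_y^ku$, $k\le3$, are bounded and $\frac13$-Hölder in $t$ on $[-L,T]\times B_{2R}$, with constants at most $L$. If this holds and $u$ is not laminar, then $|\nabla_yu|\ge L^{-C}$ on a set of measure at least $L^{-C}$. By stationarity,
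$$\mathbb E\int_{|y|\le2R}|\nabla_yu|^2\,dy\ge L^{-C}.$$
Integrating over $x_0\in D'$ and returning to the original variables, we obtain
$$\nu\,\mathbb E\int_D|\nabla u|^2\,dx\ge(\log\nu^{-1})^{-C}.\tag{6.2}$$
This holds for every interior ball $D$.

Write $L=\log\nu^{-1}$ and combine (6.2) with (2.3) and (5.1), where $q=2$. The choice $\ell=\sqrt\nu L^{C'}$, with $C'$ large, gives the lower bound for $\nabla^mu$. The choice $m=2$ and radius $\ell'=\sqrt\nu L^{-C'}$ gives $S_2(\ell')\ge L^{-C}$. For $\ell\ge2\ell'$, the triangle inequality, averaged over an intermediate point, bounds $S_2(\ell')$ in a smaller ball by $CS_2(\ell)$. This proves the lower bounds of Theorem C for $p=2$. The other values of $p$ follow from log-convexity and (2.3).

### 6.2 Loss of compactness

Let $\lambda>0$, and suppose that $\mu_{\nu_j}\to\mu_0$ weakly on $L^2(K)$. By (2.3), $\mu_0$ is carried by $L^\infty$. Realise the data at time $-1$ so that they converge almost surely and are independent of the later force. By the Duhamel formula, (2.3) and Gronwall's inequality, the solutions converge in $L^2(K)$, in probability, to the solution $U$ of $\dot U=f(U)+\dot\zeta$. So $U(t)$ has law $\mu_0$ for all $t$. In particular, for almost every $x$ the process $U(\cdot,x)$ is a stationary oscillator, with Lyapunov exponent $\lambda_x=\sigma(x)\lambda$.

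Fix $e$ such that $(x,e)$ is non-degenerate for almost all $x$. For an integer $\tau$ and $h>0$ put
$$d(t)=U(t,x+he)-U(t,x),\qquad Q=\log\frac{|d(\tau)|+h}{|d(0)|+h}.$$
Stationarity gives
$$\mathbb E\int_DQ\,dx=0.\tag{6.3}$$
Gronwall's inequality, forward and backward in time, gives $|Q|\le\log G$. Hence $Q/\tau$ is bounded in $L^2(\Omega\times D)$, uniformly in $h$ and $\tau$.

As $h\to0$, we have $d(0)\to0$ in measure on $\Omega\times D$. Therefore, for fixed $\tau$, $Q-Q'\to0$ in measure, where
$$Q'=\log\big(|J(\tau)v+\kappa\xi|+\kappa\big),\qquad(v,\kappa)=\frac{(d(0),h)}{|d(0)|+h}.$$
Here $J$ is the linearised flow at $x$, and $\xi=\int_0^\tau J(\tau,s)\,d\partial_e\zeta(s,x)$.

We claim that for almost every $x$,
$$\mathbb P(Q'\ge\lambda_x\tau/4)\to1\qquad\text{as }\tau\to\infty,$$
uniformly over $\mathcal F_0$-measurable pairs with $|v|+\kappa=1$. Indeed, by the subadditive ergodic theorem, in probability $\|J(\tau,s)\|=e^{\lambda_x\tau+o(\tau)}$ for $0\le s\le1$, and $|\xi|\le e^{\lambda_x\tau+o(\tau)}$.

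If $\kappa\le e^{-\lambda_x\tau/2}$, then (3.4) gives $|J(\tau)v|=e^{\lambda_x\tau+o(\tau)}$, which dominates $\kappa|\xi|$. If $\kappa>e^{-\lambda_x\tau/2}$, condition on $\mathcal F_0$ and on $\zeta(\cdot,x)$. As $\gamma\ne0$, the vector $\kappa\xi$ is then Gaussian, with standard deviation at least $e^{\lambda_x\tau/2-o(\tau)}$ in some direction. The claim follows in both cases.

Now take $\tau$ large and then $h$ small. Then $Q\ge c\tau$ outside a subset of $\Omega\times D$ of arbitrarily small measure. In view of the $L^2$ bound on $Q/\tau$, this contradicts (6.3). Theorem C is proved. ∎

## 7 Some generalisations and limitations

1) For $0<\vartheta<2$, the limit measure of Theorem B satisfies $E(k)\asymp k^{-1-\vartheta}$ for all $k\ge k_0$. Indeed, $E(k)$ involves finitely many modes, and (2.3) allows us to pass to the limit.

2) The proofs of assertions 1 and 2 of Theorem B, and of the estimates in Theorem C, are local. They apply to stationary solutions on a torus or in a bounded domain, with a smooth force $\sum e_s(x)\beta_s(t)$, where the $e_s$ are real. One needs $\sum e_s^2>0$ on $D$, and two of the $e_s$ must have a non-constant ratio on some ball in $D$.

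3) We have not removed the logarithm in (6.2). So we do not prove anomalous dissipation in the strict sense, that is, $\liminf_{\nu\to0}\nu\mathbb E\|u\|_1^2>0$, although we expect it when $\lambda>0$. The case $a=0$ is not treated, since Lemma 2.1 uses the nonlinear damping.
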